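\documentclass[11pt]{report}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[chapter]
\newtheorem{no}{Notation}[chapter]
\newtheorem{pro}{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Unbounded Multiplicities in the Archimedean Doubling Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a symplectic group and let $I(s)$ be the Siegel degenerate principal series of the doubled group. Over a non-Archimedean field, $\Hom_{G\times G}(I(s),\pi\otimes\pi^\vee)$ is one dimensional for every $s$ and every irreducible $\pi$. This was conjectured by Kudla and Rallis and proved by Droschl. We show that the Archimedean analogue is false, and that no bound independent of the rank can replace it. For an irreducible unitary degenerate principal series of $Sp_{2n}(\C)$ we compute the dimension for every $s$. Its largest value is $1+\lfloor n/2\rfloor$.
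\end{abstract}

\chapter*{Introduction}

The doubling method of Piatetski-Shapiro and Rallis \cite{psr} represents the standard $L$-function of a classical group by zeta integrals. Its local theory rests on the uniqueness of an invariant trilinear form depending on a complex parameter $s$. Uniqueness for generic $s$ gives the functional equation and the $\gamma$-factor \cite{lr}. The theta correspondence involves the special values $s\in\frac12\Z$, where uniqueness is much harder to decide (see \cite{hks}, \cite{kr05}). The purpose of this paper is to show that over the complex numbers it fails at such values, and to measure the failure.

We first state the problem and recall what is known. We then describe our method and our results.

\section{The multiplicity one problem of Kudla and Rallis}

Let $W$ be a symplectic space over a local field and let $G=Sp(W)$. Let $W^\square=W\oplus W$, with the form negated on the second summand. Then $G\times G$ is a subgroup of $G^\square=Sp(W^\square)$. Let $I(s)$ be the representation of $G^\square$ obtained by normalized smooth induction from the character $|\det|^s$ of a Siegel parabolic subgroup. For an irreducible smooth representation $\pi$ of $G$, put
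$$m(s,\pi)=\dim\Hom_{G\times G}(I(s),\pi\otimes\pi^\vee).$$
The leading Laurent coefficient of the zeta integral shows that $m(s,\pi)\geq1$. The problem is whether
\begin{equation}\tag{KR}
m(s,\pi)=1\qquad\text{for all $s$ and all $\pi$.}
\end{equation}
It can be posed in the same way for the other classical groups, and with a twist by a unitary character.

For non-Archimedean fields, (KR) is a conjecture of Kudla and Rallis (Conjecture V.3.2 of \cite{kudla}, Conjecture 1.2 of \cite{kr05}). They proved it for the trivial representation and for representations which do not occur in the boundary. Droschl \cite{dr} proved it in general, for symplectic, orthogonal and unitary groups.

For Archimedean fields one takes Casselman-Wallach representations and continuous maps. Gourevitch and Kaplan \cite{gk} proved multiplicity at most one for $s$ outside a discrete set, even for the generalized doubling method. To our knowledge, it has not been decided whether (KR) holds on the exceptional set. Droschl's proof uses the finite filtration of $I(s)$ by the $G\times G$-orbits on the Lagrangian Grassmannian. Over $\R$ or $\C$, each boundary orbit carries normal derivatives of all orders, and the filtration becomes infinite.

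\section{Limits of zeta integrals and a recursion}

Let $G=Sp_{2n}(\C)$. We place $\pi$ in a family $\pi_\nu$ and integrate the matrix coefficients of $\pi_\nu$ against sections of $I(s)$. This gives a family of invariant forms which is meromorphic in two variables. At a point of indeterminacy, different curves through the point may give different limits. Kobayashi and Speh \cite{ks} found multiplicity two at such points for pairs of reducible principal series in rank one. In our case $\pi$ is irreducible, and the curves to use are the parabolas
$$s=s_0+c\nu^2 .$$
We evaluate the limit forms on a list of test vectors and find, up to constants, the values $1,c,c^2,\ldots,c^J$. So they span a space of dimension at least $J+1$.

For the opposite inequality we use a quadratic differential equation satisfied by the spherical vector of $\pi$. It forces a two-term recursion on the values of any invariant form on Schur polynomials, and the solutions of this recursion can be counted. The use of recursions in the compact picture to classify invariant forms is due, in rank one, to Frahm and {\O}rsted \cite{fo}.

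\section{Main results}

Let $P$ be a Siegel parabolic subgroup of $G$. The unitary representation $\Ind_P^G1$ is irreducible (Lemma \ref{irr}).

\begin{main}\label{A}
Let $G=Sp_{2n}(\C)$ and $\pi=\Ind_P^G1$. If $d\geq0$ is an integer with $d\equiv n\pmod2$, then
$$m(-d/2,\pi)=1+\left\lfloor\frac{\min(n,d)}2\right\rfloor .$$
For every other $s\in\C$, $m(s,\pi)=1$. The same formulas hold for the underlying Harish-Chandra modules.
\end{main}

The failure of (KR) is not confined to this representation. Let $1\leq r\leq n$ and fix distinct positive numbers $t_1,\ldots,t_{n-r}$. Let $Q$ be the standard parabolic subgroup with Levi factor $GL_1^{n-r}\times GL_r$. Put $|z|_\C=z\bar z$ and
$$\pi_{r,\nu}=\Ind_Q^G\big(|\cdot|_\C^{it_1}\otimes\cdots\otimes|\cdot|_\C^{it_{n-r}}\otimes|\det|_\C^{\nu}\big).$$

\begin{main}\label{B}
Let $G=Sp_{2n}(\C)$. The representations $\pi_{r,0}$ and $\pi_{1,1/2}$ are irreducible and unitarizable.
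\begin{enumerate}
\item If $d\geq0$ and $d\equiv r\pmod2$, then $m(-d/2,\pi_{r,0})\geq1+\lfloor\min(r,d)/2\rfloor$.
\item If $s$ is a negative integer, then $m(s,\pi_{1,1/2})\geq2$.
\end{enumerate}
\end{main}

At a complex place of a number field, a unitary group becomes $GL_n(\C)$, and the doubled group becomes $GL_{2n}(\C)$. Here the trivial representation already has unbounded multiplicity.

\begin{main}\label{C}
For $G=GL_n(\C)$, $m(-n/2,1)\geq n+1$.
\end{main}

\noindent{\bf Remark.}
\begin{enumerate}
\item By Theorem \ref{B}, (KR) fails for every $Sp_{2n}(\C)$ at every negative integer. For $n\geq3$ it fails at each of $-1,-\frac32,-2,-\frac52,\ldots$.
\item The representation $\pi_{1,1/2}$ is a full principal series. So (KR) cannot be repaired by assuming that $\pi$ is unitary, spherical and generic.
\item Over $\R$, (KR) fails for $O(1,1)$ (Section \ref{o11}). We do not decide it for the real symplectic and unitary groups. See Chapter \ref{persp}.
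\end{enumerate}

Theorem \ref{B} is proved in Chapter \ref{lower}, Theorem \ref{A} in Chapter \ref{upper} and Theorem \ref{C} in Chapter \ref{other}. The meromorphic continuation that we need is given in the Appendix.

\chapter{Degenerate Principal Series and Zeta Integrals}

In this chapter we fix a model of $I(s)$, describe its $K\times K$-invariant vectors and compute their zeta integrals.

\section{Notation}

Let $W=\C^{2n}$ have a basis $e_{\pm1},\ldots,e_{\pm n}$ which is symplectic and orthonormal. Until Chapter \ref{other} we use the following notation.
\begin{enumerate}
\item $G=Sp(W)$, $\g$ is its Lie algebra, and $K=G\cap U(2n)$.
\item $K^\square=G^\square\cap U(4n)$, and $X$ is the Lagrangian Grassmannian of $W^\square$.
\item $\mathcal O(X)$ is the algebra of $K^\square$-finite functions on $X$.
\item For $B\in\End W$, $B^*$ is the Hermitian adjoint and $B^\dagger$ is the symplectic adjoint. Thus $\g=\{A\mid A^\dagger=-A\}$.
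\item $\mu$ is a partition with at most $n$ parts, $V_\mu$ is the corresponding representation of $GL_n(\C)$, and $s_\mu$ is its character, the Schur polynomial.
\item $\sigma=s+n+\frac12$.
\end{enumerate}
A {\it frame} is an injective linear map $\Xi:W\to W^\square$ with Lagrangian image. The space $I(s)$ consists of the smooth functions on frames such that
$$f(\Xi m)=|\det m|^{-2\sigma}f(\Xi)\qquad(m\in GL(W)),$$
and $G^\square$ acts by left translation. The frames $\binom g1$ identify $G$ with a dense open subset of $X$. We write $f(g)$ for the value of $f$ at $\binom g1$. Then $((g_1,g_2)f)(g)=f(g_1^{-1}gg_2)$.

\begin{defn}
$m(s,\pi)$ is the dimension of the space of continuous $G\times G$-invariant trilinear forms on $I(s)\times\pi^\vee\times\pi$, where the first factor of $G\times G$ acts on $\pi^\vee$ and the second on $\pi$. Let $m^{\rm alg}(s,\pi)$ be the dimension of the space of $(\g\oplus\g,K\times K)$-invariant forms on the three Harish-Chandra modules.
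\end{defn}

This is the multiplicity of the Introduction. By density, $m(s,\pi)\leq m^{\rm alg}(s,\pi)$.

\section{Invariant vectors}

\begin{no}
For $g\in G$ let $h=gg^*$, with eigenvalues $z_1^{\pm1},\ldots,z_n^{\pm1}$. Put
$$y_i=\frac{4z_i}{(1+z_i)^2},\qquad\tau_i=\frac{z_i-1}{z_i+1},\qquad Y=4h(1+h)^{-2},\qquad\Delta=\prod_iy_i=\det\Big(\frac{1+h}2\Big)^{-1}.$$
\end{no}
Dropping the index, we have
\begin{equation}\label{elem}
\tau^2=1-y,\quad z+z^{-1}=\frac4y-2,\quad z-z^{-1}=\frac{4\tau}y,\quad z\frac{dy}{dz}=-\tau y,\quad z\frac{d\tau}{dz}=\frac y2 .
\end{equation}
The $K^\square$-fixed vector $\det(\Xi^*\Xi/2)^{-\sigma}$ of $I(s)$ restricts to $\Delta^\sigma$ on $G$. So $I(s)=\Delta^\sigma C^\infty(X)$, and its Harish-Chandra module is $\Delta^\sigma\mathcal O(X)$. In this picture the action of the Lie algebra depends polynomially on $s$.

\begin{lem}\label{inv}
The entries of $Y$ lie in $\mathcal O(X)$. The $K\times K$-invariants in $\mathcal O(X)$ are the symmetric polynomials in $y_1,\ldots,y_n$.
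\end{lem}
Proof: By the theorems of Stone-Weierstrass and Peter-Weyl, $\mathcal O(X)$ is generated by the entries of the orthogonal projection of $W^\square$ onto a variable Lagrangian. At $g\in G$ the upper left block of this projection is $p=h(1+h)^{-1}$, and $Y=4p(1-p)$. Since $\tr Y^k=2\sum y_i^k$, every symmetric polynomial occurs.

Conversely, let $g$ be diagonal with real entries $a_i^{\pm1}$. The entries of the projection are then polynomials in $\tau_i$ and $2a_i/(1+a_i^2)$. Permutations of the $a_i$ and the substitutions $a_i\mapsto a_i^{-1}$, $a_i\mapsto-a_i$ all come from $K\times K$. Averaging over them, we see that an invariant element of $\mathcal O(X)$ is a symmetric polynomial in $\tau_i^2=1-y_i$ and $4a_i^2/(1+a_i^2)^2=y_i$. The Cartan decomposition finishes the proof. $\Box$

\begin{no}
Put $f_\mu=\Delta^\sigma s_\mu(y)$ and
$$x_l=x_l(s,\mu)=s+\tfrac12+\mu_l+n-l\qquad(1\leq l\leq n).$$
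\end{no}
The $f_\mu$ form a basis of the $K\times K$-invariants in the Harish-Chandra module of $I(s)$.

\section{Irreducibility}

Let $B$ be the standard Borel subgroup. For $\lambda\in\C^n$, let $\Ind_B^G\lambda$ be induced from $\bigotimes_i|\cdot|_\C^{\lambda_i}$. We use the following theorem of Kostant and Helgason (\cite{ko}, \cite{he76}): the $K$-fixed vector generates $\Ind_B^G\lambda$ if none of the numbers $\lambda_i$, $\lambda_i\pm\lambda_j$ $(i<j)$ is a negative integer.

\begin{lem}\label{irr}
The representations $\pi_{r,0}$ and $\pi_{1,1/2}$ are irreducible and unitarizable.
\end{lem}
Proof: For $\pi_{n,0}=\Ind_P^G1$ the argument is classical. Realize it on $L^2$ of the complex symmetric $n\times n$ matrices, where a unipotent radical acts by translations. An intertwining operator is a Fourier multiplier. The multiplier is invariant under $GL_n(\C)$, which is transitive on the nondegenerate symmetric matrices. So it is constant.

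In general, $\pi_{r,0}$ is unitarily induced from $GL_1^{n-r}\times Sp_{2r}(\C)$, with the representation just considered on the last factor. That representation is irreducible and spherical, so it is a quotient of a spherical principal series with real dominant parameter $\lambda^+$. Hence $\pi_{r,0}$ is a quotient of $\Ind_B^G(it_1,\ldots,it_{n-r},\lambda^+)$, and it is generated by its line of $K$-fixed vectors. Being unitary, it is irreducible.

For $\pi_{1,1/2}$, the theorem applies both to the representation and to its contragredient. So it is irreducible. It is unitarily induced from a character of $GL_1^{n-1}$ tensored with a complementary series of $SL_2(\C)$. $\Box$

\section{Zeta integrals of Schur polynomials}

Realize $\pi_{r,\nu}$ and its contragredient on $E=C^\infty(G/Q)$, paired by the $K$-invariant probability measure. Let $v_0\in E$ be the constant function $1$. Define
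$$Z_{s,\nu}(F,w,v)=\int_G\Delta(g)^\sigma F(g)\,\langle\pi_{r,\nu}(g)v,w\rangle\,dg\qquad(F\in C^\infty(X);\ v,w\in E).$$
Where it converges, this is an invariant form on $I(s)\times\pi_{r,\nu}^\vee\times\pi_{r,\nu}$.

\begin{lem}\label{mero}
For $\nu$ bounded and $\Re s$ large the integral converges absolutely. It extends to a meromorphic family of continuous trilinear forms on $\C^2$. The poles lie on a locally finite set of affine lines, none of which has the form $\nu={\rm const}$.
\end{lem}
The proof is in the Appendix. We call these lines the {\it polar lines}.

\begin{no}
Put $\kappa=\frac{r-1}2$, $\lambda=(\nu+\kappa,\nu+\kappa-1,\ldots,\nu-\kappa,it_1,\ldots,it_{n-r})$ and
$$\zeta_\mu(s,\nu)=Z_{s,\nu}(s_\mu(y),v_0,v_0).$$
\end{no}

\begin{thm}\label{det}
There is a constant $C\neq0$, depending only on $n$ and $dg$, such that
$$\zeta_\mu(s,\nu)=C\prod_{l=1}^n\frac{4^{x_l}}{\Gamma(2x_l+1)}\cdot\frac{\det\big[\Gamma(x_l+\lambda_j)\Gamma(x_l-\lambda_j)\big]_{l,j}}{\prod_{j<k}(\lambda_j^2-\lambda_k^2)} .$$
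\end{thm}
Proof: We ignore nonzero constants of this kind. Let
$$\delta(z)=\prod_i(z_i-z_i^{-1})\prod_{i<j}(z_i+z_i^{-1}-z_j-z_j^{-1}).$$
On $K$-biinvariant functions the Haar measure is $\delta(z)^2\prod dz_i/z_i$. The coefficient $\langle\pi_{r,\nu}(g)v_0,v_0\rangle$ is the spherical function with parameter $\lambda$. Since $G$ is complex, it equals
$$\frac{\det\big[(z_i^{\lambda_j}-z_i^{-\lambda_j})/\lambda_j\big]}{\delta(z)\prod_{j<k}(\lambda_j^2-\lambda_k^2)}$$
(see Ch.~I, Theorem 5.8 and Ch.~IV, Theorem 5.7 of \cite{he84}). By (\ref{elem}) and Weyl's character formula, $f_\mu\delta=\det[\tau_iy_i^{x_l}]$. The integral of a product of two such determinants is $n!$ times the determinant of the one-dimensional integrals (Andr\'eief's identity). Integration by parts and Euler's beta integral give
$$\int_0^\infty\tau y^x\,\frac{z^u-z^{-u}}u\,\frac{dz}z=\frac1x\int_0^\infty y^x(z^u+z^{-u})\frac{dz}z=4^{x+1}\frac{\Gamma(x+u)\Gamma(x-u)}{\Gamma(2x+1)} .\quad\Box$$

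\begin{cor}\label{rect}
If $\mu=(k,\ldots,k)$, then
$$\zeta_\mu(s,\nu)=\pm C\prod_{l=1}^n\frac{4^{x_l}}{\Gamma(2x_l+1)}\prod_{j=1}^n\Gamma(x_n+\lambda_j)\Gamma(x_n-\lambda_j).$$
\end{cor}
Proof: Here $x_l=x_n+n-l$. Divide the $j$-th column by its last entry. The $(l,j)$ entry becomes $\prod_{i=0}^{n-l-1}((x_n+i)^2-\lambda_j^2)$, and the resulting determinant is a Vandermonde determinant up to sign. $\Box$

\medskip
This is the unramified formula of the doubling method, taken at $s+k$. For general $\mu$ we only need to locate the poles.

\begin{cor}\label{string}
For every $\mu$,
$$\zeta_\mu(s,\nu)=\prod_{l=1}^n\frac1{\Gamma(2x_l+1)}\sum_{S}h_S(s,\nu)\prod_{l\in S}\Gamma(x_l-\kappa+\nu)\Gamma(x_l-\kappa-\nu).$$
Here $S$ runs over the $r$-element subsets of $\{1,\ldots,n\}$, and $h_S$ is holomorphic near $\R^2$.
\end{cor}
Proof: Expand the determinant along its first $r$ columns. The complementary minors are holomorphic near $\R^2$, and the factors $\lambda_j^2-\lambda_k^2$ with $k>r$ do not vanish there. For $j\leq r$, with $(a)_k=a(a+1)\cdots(a+k-1)$,
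$$\Gamma(x+\lambda_j)\Gamma(x-\lambda_j)=\Gamma(x-\kappa+\nu)\Gamma(x-\kappa-\nu)\,(x-\kappa+\nu)_{r-j}\,(x-\kappa-\nu)_{j-1}.$$
So the minor with rows $S$ is the stated product of gamma functions times a polynomial in $(s,\nu)$. For $\Re s$ large, the minor divided by $\prod_{j<k\leq r}(\lambda_j^2-\lambda_k^2)$ is holomorphic in independent variables $\lambda_1,\ldots,\lambda_r$, because the minor is alternating in the $\lambda_j^2$. Hence the polynomial is divisible by $\prod_{j<k\leq r}(\lambda_j^2-\lambda_k^2)$, which depends only on $\nu$. $\Box$

\chapter{Construction of Invariant Forms}\label{lower}

In this chapter we prove Theorem \ref{B}. We first show that when $\pi_{r,\nu}$ is irreducible, the order of the pole of $Z_{s,\nu}$ along a curve can be read off from the functions $\zeta_\mu$.

\section{Limits along curves}

\begin{lem}\label{limit}
Suppose that $\pi=\pi_{r,\nu_0}$ is irreducible. Let $s(\epsilon)$ be a polynomial such that the curve $(s(\epsilon),\nu_0+\epsilon)$ is not contained in a polar line. Let $N\in\Z$, and suppose that $\epsilon^N\zeta_\mu(s(\epsilon),\nu_0+\epsilon)$ is holomorphic at $\epsilon=0$ for every $\mu$. Then there is a continuous invariant form $\ell$ on $I(s(0))\times\pi^\vee\times\pi$ with
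$$\ell(f_\mu,v_0,v_0)=\lim_{\epsilon\to0}\epsilon^N\zeta_\mu(s(\epsilon),\nu_0+\epsilon)\qquad(\forall\ \mu).$$
\end{lem}
Proof: Write $\pi_\epsilon=\pi_{r,\nu_0+\epsilon}$. By Lemma \ref{mero}, $Z_\epsilon=\epsilon^NZ_{s(\epsilon),\nu_0+\epsilon}$ has a Laurent expansion whose coefficients are continuous trilinear forms. We claim that it has no pole. By density it suffices to test this on $F\in\mathcal O(X)$ and $K$-finite $v,w$.

Let $E'$ be a finite sum of $K$-isotypic components of $E$ which contains $v$. Since $\pi$ is irreducible, there are $u_i$ in the enveloping algebra of $\g\otimes_\R\C$ such that the $\pi_0(u_i)v_0$ form a basis of $E'$. The map $u\mapsto\pi_\epsilon(u)v_0$ is $K$-equivariant. So after projecting the $u_i$ to the $K$-types of $E'$, we have $\pi_\epsilon(u_i)v_0\in E'$ for all $\epsilon$. These vectors depend polynomially on $\epsilon$. Therefore
$$v=\sum_ib_i(\epsilon)\pi_\epsilon(u_i)v_0$$
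with $b_i$ holomorphic at $0$. The same argument applies to $w$.

By invariance we may move the enveloping algebra onto $\Delta^\sigma F$, and then average over $K\times K$. By Lemma \ref{inv}, $Z_\epsilon(F,w,v)$ is a finite linear combination of the functions $\epsilon^N\zeta_\mu$, with coefficients holomorphic at $0$. This proves the claim.

Let $\ell=Z_0$. The Lie algebra acts on the three spaces by continuous operators which are polynomial in $\epsilon$. So $\ell$ is invariant under $\g\oplus\g$, and hence under the connected group $G\times G$. $\Box$

\section{Proof of Theorem \ref{B}}

The first assertion is Lemma \ref{irr}. To prove (1), fix $c\neq0$ and consider the parabola
$$s=-\tfrac d2+c\epsilon^2,\qquad\nu=\epsilon .$$
It lies in no line. We have $x_l=x_l^0+c\epsilon^2$, where $x_l^0=\frac{1-d}2+\mu_l+n-l$. Since $d\equiv r\pmod 2$, the $x_l^0$ are distinct elements of $\kappa+\Z$. At $\epsilon=0$:
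\begin{itemize}
\item $\Gamma(2x_l+1)^{-1}$ has a double zero if $x_l^0<0$, with leading term a nonzero multiple of $c\epsilon^2$. Otherwise it is nonzero.
\item $\Gamma(x_l-\kappa+\epsilon)\Gamma(x_l-\kappa-\epsilon)$ has a double pole if $x_l^0\leq\kappa$. Otherwise it is holomorphic.
\end{itemize}
So in each term of Corollary \ref{string}, only the indices with $0\leq x_l^0\leq\kappa$ can contribute a pole. The interval $[0,\kappa]$ contains $\lceil r/2\rceil$ points of $\kappa+\Z$. Hence Lemma \ref{limit} applies with $N=2\lceil r/2\rceil$. We obtain an invariant form $\ell_c$.

Let $J=\lfloor\min(r,d)/2\rfloor$ and $0\leq j\leq J$. Let $\mu(j)=(k,\ldots,k)$ with $k=\lfloor d/2\rfloor-j\geq0$. Then $x_n^0=\frac12-j$ for $r$ even and $x_n^0=-j$ for $r$ odd. In both cases exactly $j$ of the $x_l^0$ are negative. In Corollary \ref{rect}, the factors coming from $\lambda_1,\ldots,\lambda_r$ can be regrouped as
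$$\prod_{a\in\{-\kappa,-\kappa+1,\ldots,\kappa\}}\Gamma(x_n+a+\epsilon)\Gamma(x_n+a-\epsilon).$$
Exactly $\lceil r/2\rceil+j$ values of $a$ satisfy $x_n^0+a\leq0$. Each gives a double pole whose leading coefficient does not depend on $c$. All other factors are finite and nonzero. Therefore
\begin{equation}\label{vander}
\ell_c(f_{\mu(j)},v_0,v_0)=C_j\,c^{\,j}\qquad(0\leq j\leq J),
\end{equation}
with $C_j\neq0$ independent of $c$. By Vandermonde's determinant, any $J+1$ of the forms $\ell_c$ are linearly independent. This proves (1).

For (2), let $r=1$ and let $s_0$ be a negative integer. Consider the line
$$s=s_0+c\epsilon,\qquad\nu=\tfrac12+\epsilon .$$
We exclude $c=0,\pm1$ and the finitely many $c$ for which this is a polar line. Now $x_l^0\in\frac12+\Z$. The function $\Gamma(x_l+\nu)\Gamma(x_l-\nu)/\Gamma(2x_l+1)$ has a simple pole if $x_l^0\leq\frac12$, and is holomorphic otherwise. By Corollary \ref{string}, Lemma \ref{limit} applies with $N=1$. Take the two partitions $(k,\ldots,k)$ with $x_n^0=\frac12$ and $x_n^0=-\frac12$. By Corollary \ref{rect}, the limit form takes on them the values
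$$\frac{C_0'}{c-1},\qquad\frac{C_1'\,c}{(c-1)(c+1)},$$
with $C_0',C_1'\neq0$ independent of $c$. The ratio is not constant. So two of the limit forms are independent. $\Box$

\chapter{The Exact Multiplicity}\label{upper}

Throughout this chapter $r=n$, $\kappa=\frac{n-1}2$, $\pi=\Ind_P^G1\cong\pi^\vee$, and $s$ is arbitrary. Let $\ell$ be an invariant form on the Harish-Chandra modules of $I(s)$, $\pi$, $\pi$. Put
$$\varphi(f)=\ell(f,v_0,v_0),\qquad M_\mu=\varphi(f_\mu)/\dim V_\mu .$$
Since $v_0$ generates $\pi$, $\varphi$ determines $\ell$. Since $\varphi$ is $K\times K$-invariant, the numbers $M_\mu$ determine $\ell$. Our goal is the following recursion.

\begin{thm}\label{rec}
Let $\mu^+$ be a partition obtained by adding one box to the $l$-th row of $\mu$, and let $x=x_l(s,\mu)$. Then
$$(x-\kappa)^2M_\mu=(x+1)(x+\tfrac12)M_{\mu^+}.$$
\end{thm}

The equations behind it are of the same type as Muirhead's system for the hypergeometric function of a matrix argument \cite{mu}. We derive them directly.

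\section{A quadratic equation}

For $A\in\g$ let $D_Af(g)=\frac{\partial}{\partial t}f(e^{tA}g)|_{t=0}$, where $\partial/\partial t$ is the holomorphic partial derivative in $t\in\C$. Put $\rho=\frac{n+1}2$. Realize $\pi$ on functions of injective maps $\eta:\C^n\to W$ with Lagrangian image, subject to $w(\eta m)=|\det m|^{-2\rho}w(\eta)$. Then $v_0(\eta)=\det(\eta^*\eta)^{-\rho}$. Define $D_A$ on $\pi$ by the same formula. In both spaces $D_A$ is the action of the same element of $\g\otimes_\R\C$. So
\begin{equation}\label{parts}
\ell(D_Af,w,v)=-\ell(f,D_Aw,v).
\end{equation}

\begin{defn}
Let $A_\alpha$, $A^\alpha$ be dual complex bases of $\g$ for the form $\frac12\tr(AB)$, and write $D_\alpha=D_{A_\alpha}$. For a function $F$ with values in $\End W$, put
$$\E F=\sum_\alpha A^\alpha D_\alpha F .$$
Scalar functions are regarded as multiples of the identity.
\end{defn}

In terms of matrix units, $\sum A^\alpha\otimes A_\alpha=\sum_{a,b}E_{ba}\otimes(E_{ab}-E_{ab}^\dagger)$. Hence for $B\in\End W$,
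\begin{equation}\label{fierz}
\sum_\alpha A^\alpha\tr(A_\alpha B)=B-B^\dagger,\qquad\sum_\alpha A^\alpha BA_\alpha=\tr B+B^\dagger .
\end{equation}

\begin{lem}\label{quad}
Let $F$ be a matrix with entries in the Harish-Chandra module of $I(s)$, and suppose that $F^\dagger=F$. Then $\varphi(\tr\E^2F)=-\rho^2\varphi(\tr F)$.
\end{lem}
Proof: Let $\Pi=\eta(\eta^*\eta)^{-1}\eta^*$ and $R=2\Pi-1$. The image and kernel of $\Pi$ are Lagrangian, so $\Pi^\dagger=1-\Pi$. We have
$$D_Av_0=-\rho\tr(A\Pi)v_0,\qquad D_A\Pi=(1-\Pi)A\Pi .$$
By (\ref{fierz}), $\E v_0=-\rho Rv_0$ and $\E R=2(n+\Pi)\Pi=2\rho(R+1)$. Since $R^2=1$,
\begin{equation}\label{hua}
\E^2v_0=\rho^2v_0-2\rho^2(R+1)v_0=2\rho\,\E v_0-\rho^2v_0 .
\end{equation}
Since $F^\dagger=F$, we have $\tr(A^\alpha F)=0$ and $\tr(A^\alpha A^\beta F)=\tr(A^\beta A^\alpha F)$. Using (\ref{parts}) twice,
$$\varphi(\tr\E^2F)=\sum_{\alpha,\beta}\ell\big(\tr(A^\beta A^\alpha F),\,D_\beta D_\alpha v_0,\,v_0\big).$$
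The tensor $\sum A^\beta A^\alpha\otimes D_\beta D_\alpha v_0$ is $\E^2v_0$. Substitute (\ref{hua}). The term $\E v_0$ contributes zero, and the lemma follows. $\Box$

\section{Radial parts}

\begin{no}
Let $\theta_i=y_i\,\partial/\partial y_i$ and $w_{ij}=y_j/(y_i-y_j)$. For an $n$-tuple $H=(H_i)$ of functions of $y$, put
$$(\xi H)_i=\theta_iH_i+\sum_{j\neq i}w_{ij}(H_i-H_j).$$
\end{no}

\begin{lem}\label{radial}
Let $F=\Delta^\sigma\sum_kq_k(y)Y^k$, a finite sum with symmetric polynomials $q_k$. Let $F_i=\Delta^\sigma\sum_kq_k(y)y_i^k$. Then
$$\tfrac12\tr\E^2F=\sum_i\big(\xi(\xi-n-1)F\big)_i-\sum_iy_i\big(\xi(\xi-\tfrac12)F\big)_i .$$
\end{lem}
Proof: As a function of $h$, $F$ extends holomorphically to a neighborhood in $G$ of the positive definite elements, and it is equivariant under conjugation. For any such function $\Phi$, $D_A\Phi$ is the derivative at $h$ in the direction $Ah$, and $\E\Phi$ is again a function of this kind. It suffices to compute at a regular diagonal $h$, with entries $z_a$, $z_{-a}=z_a^{-1}$. There $\Phi$ is diagonal, with entries $\Phi_a$.

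If $A$ is a root vector for the root $z_a/z_b$, then $[A,h]=(1-z_a/z_b)Ah$. Equivariance gives $D_A\Phi=\frac{z_b}{z_b-z_a}[A,\Phi]$. In $\g$, the vectors $E_{ii}-E_{-i,-i}$ are orthonormal, $E_{ab}-E_{ab}^\dagger$ is dual to $E_{ba}-E_{ba}^\dagger$ for $b\neq\pm a$, and $E_{a,-a}$ is dual to $2E_{-a,a}$. Summing over this basis, we obtain
\begin{equation}\label{rad}
(\E\Phi)_b=z_b\frac{\partial\Phi_b}{\partial z_b}+\sum_{a\neq b}(1+\delta_{a,-b})\frac{z_b}{z_b-z_a}(\Phi_b-\Phi_a).
\end{equation}
By (\ref{elem}),
\begin{equation}\label{pair}
\frac{z_i}{z_i-z_j}+\frac{z_i}{z_i-z_j^{-1}}=1-\tau_iw_{ij},\qquad2\,\frac{z_i+z_i^{-1}}{z_i-z_i^{-1}}=\frac{2-y_i}{\tau_i}.
\end{equation}

Suppose first that $\Phi_{-i}=\Phi_i$ is a function of $y$. Then (\ref{rad}) and (\ref{pair}) give
$$(\E\Phi)_{\pm i}=\mp\tau_i(\xi\Phi)_i+\sum_j(\Phi_i-\Phi_j),$$
and in particular $\tr\E\Phi=0$. Apply the formula to $F$, and the vanishing of the trace to the second summand of $\E F$. We find that $\tr\E^2F=\tr\E\Psi$, where $\Psi_{\pm i}=\pm\tau_iH_i$ and $H=-\xi F$. Summing (\ref{rad}) over $b$,
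$$\tr\E\Psi=\sum_b\Big(z_b\frac{\partial}{\partial z_b}+\sum_{a\neq b}(1+\delta_{a,-b})\frac{z_b+z_a}{z_b-z_a}\Big)\Psi_b .$$
Put $L_i=\theta_i+2\sum_{j\neq i}w_{ij}$. By (\ref{elem}) and (\ref{pair}),
$$\tfrac12\tr\E\Psi=\sum_i\Big(-(1-y_i)L_iH_i+\big(2-\tfrac{y_i}2\big)H_i\Big).$$
The identities $w_{ij}+w_{ji}=-1$ and $y_iw_{ij}=-y_jw_{ji}$ imply
$$\sum_iL_iH_i=\sum_i(\xi H)_i-(n-1)\sum_iH_i,\qquad\sum_iy_iL_iH_i=\sum_iy_i(\xi H)_i .$$
Hence $\frac12\tr\E\Psi=-\sum_i((\xi-n-1)H)_i+\sum_iy_i((\xi-\frac12)H)_i$. Substituting $H=-\xi F$ proves the lemma. $\Box$

\medskip
The operator $\xi$ is itself a radial part, for the group $GL_n$. This allows us to write down its eigenvectors.

\begin{lem}\label{eigen}
Let $\mu,\mu^+,l$ be as in Theorem \ref{rec}. There are symmetric polynomials $q_k$ such that $T_i=\sum_kq_k(y)y_i^k$ satisfies
$$\xi T=(\mu_l+1-l)T,\qquad\sum_iT_i=\frac{\dim V_{\mu^+}}{\dim V_\mu}\,s_\mu,\qquad\sum_iy_iT_i=s_{\mu^+}.$$
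\end{lem}
Proof: Let $\mathsf p$ be the equivariant projection of $V_\mu\otimes\C^n$ onto $V_{\mu^+}$. For $y\in GL_n(\C)$ define the partial trace
$$T(y)=\tr_{V_\mu}\big(\mathsf p\circ(y\otimes1)\big)\in\End\C^n .$$
This is polynomial in $y$ and equivariant under conjugation. At diagonal $y$ it is diagonal, its entries $T_i$ are permuted by the symmetric group, and $T_1$ is symmetric in $y_2,\ldots,y_n$. So the $T_i$ have the stated form. We have $\tr(T(y)y)=\tr(\mathsf p\circ(y\otimes y))=s_{\mu^+}$. By Schur's lemma, the partial trace of $\mathsf p$ over $\C^n$ is the scalar $\dim V_{\mu^+}/\dim V_\mu$. This gives $\tr T$.

The operator $\sum_{i,j}E_{ji}\otimes E_{ij}$ acts on $V_{\mu^+}\subset V_\mu\otimes\C^n$ by $\mu_l+1-l$, as one sees from the eigenvalues of the Casimir element. The partial trace is cyclic for operators on $V_\mu$. Therefore
$$\sum_{i,j}E_{ij}\,\frac d{dt}T(ye^{tE_{ji}})\Big|_{t=0}=(\mu_l+1-l)\,T(y).$$
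For diagonal $y$ and $j\neq i$ we have $yE_{ji}=w_{ij}[E_{ji},y]$. By equivariance the derivative in this direction is $w_{ij}(T_i-T_j)E_{ji}$. So the left hand side is diagonal with entries $(\xi T)_i$. $\Box$

\medskip\noindent
Proof of Theorem \ref{rec}: Take $F=\Delta^\sigma\sum_kq_kY^k$ with the $q_k$ of Lemma \ref{eigen}. Its entries are $K^\square$-finite by Lemma \ref{inv}. Since $h^\dagger=h^{-1}$, we have $F^\dagger=F$. The tuple $(F_i)$ is an eigenvector of $\xi$ with eigenvalue $\sigma+\mu_l+1-l=x+1$. Lemmas \ref{quad} and \ref{radial} give
$$\big((x+1)(x+1-2\rho)+\rho^2\big)M_\mu=(x+1)(x+\tfrac12)M_{\mu^+}.$$
The coefficient on the left is $(x+1-\rho)^2=(x-\kappa)^2$. $\Box$

\section{Proof of Theorem \ref{A}}

Identify $\mu$ with the $n$-element subset $\{x_1,\ldots,x_n\}$ of $\mathcal X=s+\frac12+\Z_{\geq0}$. We think of its elements as particles. Adding a box moves a particle from $x$ to a vacant position $x+1$.

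If $-1$ or $-\frac12$ lies in $\mathcal X$, place a {\it lower wall} just after it. If $\kappa$ lies in $\mathcal X$, place an {\it upper wall} just after it. The walls cut $\mathcal X$ into at most three intervals, of which the last is infinite. A {\it chamber} is the set of all $\mu$ with a given number of particles in each interval. We call an interval {\it full} if all its positions are occupied.

For a move which crosses no wall, both coefficients in Theorem \ref{rec} are nonzero. Any two elements of a chamber are joined by such moves and their inverses. So on each chamber $M$ is determined by one of its values. Moreover:

\begin{quote}
$(*)$ $M$ vanishes on a chamber if the interval just before the lower wall contains a particle and the interval just after it is not full. It also vanishes if the interval just after the upper wall contains a particle and the interval just before it is not full.
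\end{quote}

Indeed, in the first case the chamber contains a $\mu$ from which a particle can move across the lower wall. For this move the right side of the recursion is zero and $x\neq\kappa$. So $M_\mu=0$. In the second case the chamber contains a $\mu^+$ which is reached by a move across the upper wall. Now the left side is zero and $x=\kappa\geq0$. So $M_{\mu^+}=0$.

Thus $m^{\rm alg}(s,\pi)$ is at most the number of chambers not excluded by $(*)$. We count them.
\begin{enumerate}
\item If there is no wall, there is one chamber.
\item If there is only a lower wall, the finite interval must be empty. One chamber remains.
\item If there is only an upper wall, the finite interval must be full or contain all the particles. One chamber remains.
\item Both walls are present exactly when $s=-d/2$ with $d\geq2$ and $d\equiv n\pmod2$. The first interval has $\lfloor d/2\rfloor$ positions and the middle one has $\lceil n/2\rceil$. If the middle interval is not full, some particle lies outside it and $(*)$ applies. So it must be full. The chamber is then determined by how many of the other $\lfloor n/2\rfloor$ particles lie in the first interval. This leaves $1+\lfloor\min(n,d)/2\rfloor$ chambers.
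\end{enumerate}
In the last case, Theorem \ref{B} with $r=n$ gives the same number as a lower bound for $m(s,\pi)$. In the other cases, the leading Laurent coefficient of $Z_{s,0}$ shows that $m(s,\pi)\geq1$. Since $m\leq m^{\rm alg}$, Theorem \ref{A} follows. $\Box$

\medskip
Together with (\ref{vander}), the proof gives explicit coordinates on the space of invariant forms.

\begin{cor}
Every invariant form on the Harish-Chandra modules of $I(s)$, $\pi$, $\pi$ is continuous. Suppose that $s=-d/2$ with $d\geq0$ and $d\equiv n\pmod2$, and let $J=\lfloor\min(n,d)/2\rfloor$. Then the values
$$\ell(\Delta^{\sigma+k},v_0,v_0)\qquad(\lfloor d/2\rfloor-J\leq k\leq\lfloor d/2\rfloor)$$
can be prescribed arbitrarily, and they determine $\ell$.
\end{cor}

\chapter{Other Classical Groups}\label{other}

\section{The group $GL_n(\C)$}

Let $G=GL_n(\C)$, and let $X$ be the Grassmannian of $n$-planes in $\C^n\oplus\C^n$. Now $I(s)$ is induced from $|\det|_\C^s\otimes|\det|_\C^{-s}$, so that $I(-n/2)=C^\infty(X)$. We must find $n+1$ independent $G\times G$-invariant distributions on $X$.

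We use a classical fact (compare \cite{st}). Near a complex $n\times n$ matrix of corank $i$, the distribution $|\det|^{2u}$ has a pole of order exactly $i$ at $u=-n$. To see this, pass to a Schur complement, which reduces us to the origin in the $i\times i$ matrices. Iterating Cayley's identity $\det(\partial)\det^{u+1}=(u+1)\cdots(u+i)\det^u$ in the holomorphic variables bounds the order by $i$. The integral against a Gaussian is a multiple of $\prod_{l=1}^i\Gamma(u+l)$, so the order is attained. By homogeneity it is attained at the origin.

\medskip\noindent
Proof of Theorem \ref{C}: Represent a point of $X$ by a $2n\times n$ matrix $\Xi=\binom{\Xi_1}{\Xi_2}$ of rank $n$. The coranks $i,j$ of $\Xi_1,\Xi_2$ satisfy $i+j\leq n$. Put $\delta_k=|\det\Xi_k|^2/\det(\Xi^*\Xi)$ for $k=1,2$. The Haar measure of $G\subset X$ is $(\delta_1\delta_2)^{-n}$ times a smooth positive measure. Expand
$$Z_{a,b}(F)=\int_GF\,\delta_1^a\delta_2^b\,dg=\sum_{k,l}Z^{k,l}(F)\,a^{-k}b^{-l}.$$
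The matrices $\Xi$ form an open set in the space of pairs $(\Xi_1,\Xi_2)$, and this set maps submersively onto $X$. So the fact above applies in each variable. Near a point with coranks $(i,j)$, $Z^{k,l}$ vanishes unless $k\leq i$ and $l\leq j$, while $Z^{i,j}$ does not vanish. Hence $Z^{k,l}=0$ for $k+l>n$. For $0\leq k\leq n$, the support of $Z^{k,n-k}$ is the nonempty set of points with coranks $(k,n-k)$. These $n+1$ distributions are therefore independent.

For $\gamma\in G\times G$ there are $u_1,u_2\in C^\infty(X)$ with $Z_{a,b}(\gamma F)=Z_{a,b}(e^{au_1+bu_2}F)$. Comparing the terms of total degree $-n$ shows that each $Z^{k,n-k}$ is invariant. $\Box$

\section{The group $O(1,1)$}\label{o11}

The role of normal derivatives is visible in the smallest real example. Let $W$ be a real hyperbolic plane with isotropic basis $e_1,e_2$, and let $G=O(W)$. Then $I(-\frac32)$ consists of the smooth functions on Lagrangian frames with $f(\Xi m)=|\det m|f(\Xi)$. For $(u,v)\neq(0,0)$, let $f(u,v)$ be the value at the frame $\{(ue_1,ve_1),(ve_2,ue_2)\}$. It is even and homogeneous of degree $2$. The subgroup $SO(W)\times SO(W)=\R^\times\times\R^\times$ acts by
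$$((a,b)f)(u,v)=|ab|\,f(u/a,v/b).$$
The independent functionals $f(0,1)$ and $\partial_v^2f(1,0)$ both transform by $|a/b|$. By Frobenius reciprocity, $m(-\frac32,\pi)\geq2$ for the irreducible representation $\pi=\Ind_{SO(W)}^{G}|\cdot|$.

\chapter{Perspectives}\label{persp}

Lemma \ref{limit} uses the irreducibility of $\Ind_P^G1$, which holds because all nondegenerate complex quadratic forms of rank $n$ are equivalent. Over $\R$ the analogous representations of the symplectic or metaplectic group are reducible. They are direct sums of about $n/2$ theta lifts of the trivial representations of the groups $O(p,q)$ with $p+q=n+1$ (\cite{kr90}, \cite{lz}). This is comparable to the number of forms in Theorem \ref{A}, so the corresponding real forms may well be shared among different summands. Our method gives no counterexample there.

\begin{pro}
Does {\rm(KR)} hold for $Sp_{2n}(\R)$, $Mp_{2n}(\R)$ and $U(p,q)$?
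\end{pro}

Over $\C$, multiplicity one has to be replaced by a bound which depends on the rank.

\begin{pro}
For $G=Sp_{2n}(\C)$, is $m(s,\pi)$ at most the length of $I(s)$ for every irreducible $\pi$? What is its largest value?
\end{pro}

\chapter*{Appendix}

\section*{Meromorphic continuation in two variables}

We prove Lemma \ref{mero} by the method of Atiyah \cite{at}. For a flag $p\in G/Q$ let $p_k$ be Pl\"ucker vectors of its members. There are affine functions $\gamma_k(\nu)$ such that
$$Z_{s,\nu}(F,w,v)=\int_{G\times G/Q}\Delta(g)^\sigma\prod_k\Big(\frac{\|g^{-1}p_k\|}{\|p_k\|}\Big)^{2\gamma_k(\nu)}F(g)\,w(p)\,v(g^{-1}p)\,dg\,dp .$$
By Hironaka's theorem, $U=G\times G/Q$ has a smooth projective compactification $\overline U$, with a normal crossing boundary divisor, such that
$$U\to X\times G/Q\times G/Q,\qquad(g,p)\mapsto(g,p,g^{-1}p)$$
extends to $\overline U$. Consider the functions $\Delta$ and $\|g^{-1}p_k\|^2/\|p_k\|^2$, and the ratio of $dg\,dp$ to a smooth positive measure on $\overline U$. Each is the squared norm of a rational section of a smooth Hermitian line bundle on $\overline U$, with no zeros or poles on $U$. The sections are, respectively, a Pl\"ucker coordinate on $X$, the map $p_k\mapsto g^{-1}p_k$ between two tautological line bundles, and the invariant holomorphic volume form of $G$.

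A partition of unity now writes $Z_{s,\nu}$ as a finite sum of integrals
$$\int\prod_i|u_i|^{2\beta_i(s,\nu)}\,\psi(u,s,\nu)\,(F\otimes w\otimes v)(u)\,du .$$
Here $u$ is a system of local coordinates, the product is over those $u_i$ which define boundary components, the $\beta_i$ are affine, and $\psi$ is smooth, compactly supported in $u$ and entire in $(s,\nu)$.

Since $U\to G$ is proper, the boundary of $\overline U$ maps into $X\setminus G$, where $\Delta$ vanishes. So the coefficient of $s$ in every $\beta_i$ is positive. This gives convergence for $\Re s$ large. Finally, the distribution $|u|^{2\beta}$ on $\C$ is meromorphic in $\beta$, with simple poles at the negative integers. The lemma follows. $\Box$

\end{document}
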